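\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\GL}{GL}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The trichotomy for subsecant loci]{A short proof of the trichotomy for subsecant loci of Veronese embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $m$-subsecant locus of the secant variety $\sigma_k(v_d(\PP^n))$ is swept out by the varieties $\sigma_k(v_d(\PP^m))$, where $\PP^m$ runs over the $m$-planes of $\PP^n$. Furukawa and Han determined when this locus consists generically of smooth points, when it is a non-trivial singular locus, and when it lies in the previous secant variety. We give a short proof of their theorems, including all exceptional cases. Generic smoothness follows from a parametrization which has a left inverse by Cramer's rule. Singularity follows from one dimension estimate, whose main step is to differentiate a moving Waring decomposition at two of its points. As in the original proof, the known results on defectivity and identifiability supply the numerical ranges.
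\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

All varieties are defined over $\CC$. Let $v_d:\PP^n\to\PP^N$, with $N=\binom{n+d}{d}-1$, be the Veronese embedding of degree $d$. Its \emph{$k$-th secant variety} is
\[
\sigma_k=\sigma_k(v_d(\PP^n))=\overline{\bigcup_{x_1,\dots,x_k\in v_d(\PP^n)}\langle x_1,\dots,x_k\rangle}\subset\PP^N .
\]
If $\sigma_k\ne\PP^N$, then $\sigma_{k-1}\subset\Sing(\sigma_k)$ \cite[Proposition~1.2.2]{Rus}, and the points of $\sigma_{k-1}$ are called \emph{trivial} singular points.

There are no other singular points when $n=1$ or $d=2$ \cite{IK}, or when $k=2$ \cite{Kan}. Han \cite{H18} settled the case $k=3$, where non-trivial ones appear for $d=4$ and $n\ge3$. The recent papers \cite{CLPS,GKM} treat degrees that are large compared with $k$. For arbitrary $k,d,n$, Furukawa and Han \cite{FH} introduced the \emph{$m$-subsecant locus}
\[
\Sigma=\Sigma_{k,d}(m)=\bigcup_{\PP^m\subset\PP^n}\sigma_k(v_d(\PP^m))
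\]
and decided which of the following holds:
\begin{enumerate}
\item[(S)] $\sigma_k$ is smooth at a general point of $\Sigma\setminus\sigma_{k-1}$;
\item[(N)] $\Sigma\subset\Sing(\sigma_k)$ and $\Sigma\not\subset\sigma_{k-1}$;
\item[(T)] $\Sigma\subset\sigma_{k-1}$, so that $\Sigma$ consists of trivial singular points unless $\sigma_k=\PP^N$.
\end{enumerate}
The purpose of this paper is to give a short proof of their answer, which is \cite[Theorems~1, 2 and~3]{FH}. To state it, put
\[
b_e=\binom{m+e}{m},\qquad \nu=\frac{b_d}{m+1},\qquad \mu=\lceil\nu\rceil,
\]
\[
\mathcal E=\{(3,3),(3,4),(3,5),(4,2),(4,3),(4,4),(5,2),(6,2)\}.
\]

\begin{theorem}[Furukawa--Han]\label{thm1}
Let $m=1$, $n\ge2$, $d\ge3$ and $k\ge3$. If $(k,d,n)\ne(3,4,2)$, then
\begin{enumerate}
\item[(i)] for $k\le\frac{d+1}2$, every point of $\Sigma\setminus\sigma_{k-1}$ is a smooth point of $\sigma_k$;
\item[(ii)] for $k=\frac{d+2}2$, \textup{(N)} holds;
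\item[(iii)] for $k\ge\frac{d+3}2$, \textup{(T)} holds.
\end{enumerate}
If $(k,d,n)=(3,4,2)$, then
\begin{enumerate}
\item[(iv)] every point of $\Sigma\setminus\sigma_2$ is a smooth point of $\sigma_3$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Furukawa--Han]\label{thm2}
Let $d\ge3$, $k\ge4$, $2\le m<\min\{k-1,n\}$ and $(d,m)\notin\mathcal E$. If $(k,d,n)\ne(4,3,3)$, then
\begin{enumerate}
\item[(i)] for $k<\mu$, \textup{(S)} holds;
\item[(ii)] for $k=\mu$, \textup{(N)} holds;
\item[(iii)] for $k>\mu$, \textup{(T)} holds.
\end{enumerate}
If $(k,d,n)=(4,3,3)$, then
\begin{enumerate}
\item[(iv)] every point of $\Sigma_{4,3}(2)\setminus\sigma_3$ is a smooth point of $\sigma_4$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Furukawa--Han]\label{thm3}
Let $k\ge4$, $2\le m<\min\{k-1,n\}$ and $(d,m)\in\mathcal E$. Then \textup{(S), (N), (T)} hold in the ranges \textup{(i), (ii), (iii)} of Table~\ref{tab}, respectively.
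\end{theorem}

\begin{table}[hbt]
\begin{tabular}{|c|c|c|c|c|}
\hline
$(d,m)$ & $\nu$ & (i) & (ii) & (iii)\\ \hline
$(3,3)$ & $5$ & $k\le5$ & none & $k\ge6$\\
$(3,4)$ & $7$ & $k\le6$ & $k=7,8$ & $k\ge9$\\
$(3,5)$ & $28/3$ & $k\le8$ & $k=9,10$ & $k\ge11$\\
$(4,2)$ & $5$ & $k\le4$ & $k=5,6$ & $k\ge7$\\
$(4,3)$ & $35/4$ & $k\le7$ & $k=8,9,10$ & $k\ge11$\\
$(4,4)$ & $14$ & $k\le13$ & $k=14,15$ & $k\ge16$\\
$(5,2)$ & $7$ & $k\le7$ & none & $k\ge8$\\
$(6,2)$ & $28/3$ & $k\le8$ & $k=9,10$ & $k\ge11$\\ \hline
\end{tabular}
\medskip
\caption{The ranges in Theorem~\ref{thm3}}\label{tab}
\end{table}

The ranges come from two classifications, on which \cite{FH} also rests. Both concern $v_d(\PP^m)$ alone, with $d\ge3$. We call $\sigma_k(v_d(\PP^m))$ \emph{generically identifiable} if a general form on it is a sum of $k$ $d$-th powers of linear forms in only one way, up to the order of the summands.
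\begin{enumerate}
\item[(AH)] The affine cone over $\sigma_k(v_d(\PP^m))$ has dimension $\min\{k(m+1),b_d\}$, except for $(k,d,m)=(7,3,4)$, $(5,4,2)$, $(9,4,3)$, $(14,4,4)$, where it has dimension $b_d-1$ \cite{AH}.
\item[(Id)] For $k<\nu$, generic identifiability holds except for $(k,d,m)=(9,3,5)$, $(8,4,3)$, $(9,6,2)$, where it fails \cite[Theorem~1.1]{COV}. For $k=\nu$, it holds exactly when $m=1$ or $(k,d,m)=(5,3,3)$, $(7,5,2)$ \cite[Theorem~1]{GM}. For $k>\nu$ it fails by a count of parameters.
\end{enumerate}
Let $g$ be the least $k$ for which $\sigma_k(v_d(\PP^m))$ fills its linear span. By (AH), $g=\mu+1$ for $(d,m)=(3,4),(4,2),(4,3),(4,4)$, and $g=\mu$ otherwise. Hence, in all three theorems,
\begin{equation}\label{dict}
\begin{aligned}
\text{$k$ is in range (i)}&\iff\text{$\sigma_k(v_d(\PP^m))$ is generically identifiable},\\
\text{$k$ is in range (ii)}&\iff\text{it is not generically identifiable, and $k\le g$},\\
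\text{$k$ is in range (iii)}&\iff k>g.
\end{aligned}
\end{equation}
Besides (AH), (Id) and basic algebraic geometry, we use three classical facts, each stated where it is needed: the trisecant lemma, Sylvester's theorem on binary forms, and the Pfaffian expression of the Aronhold invariant. No result of \cite{FH,FH2,H18} is assumed.

\begin{remark}
The closest earlier work is \cite{FH}, which together with \cite{FH2} contains the only previous proof of Theorems~\ref{thm2} and~\ref{thm3} known to us. The two proofs compare as follows.
\begin{enumerate}
\item[(a)] For (S), the proof in \cite{FH} controls the boundary of an incidence variety by a blow-up, computes a scheme-theoretic fiber, and applies Nakayama's lemma. We keep its observation that the terms linear in the extra variables can be solved for. We apply this on a whole neighborhood rather than on one fiber, which makes the other steps unnecessary (Proposition~\ref{smooth}).
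\item[(b)] For (N), we follow \cite{FH} in reducing to a lower bound for the span of an entry locus in degree $d-1$, and in using the trisecant lemma when this locus is finite. The difficult case is that of positive dimension. In \cite{FH} it needs tangential projections, a study of curves in linear sections of Veronese varieties, and separate arguments at and just after the defective cases. Here Lemma~\ref{diff} turns it into linear algebra.
\item[(c)] Theorem~\ref{thm2}(iv) is quoted in \cite{FH} from \cite{FH2}, where it is derived from explicit quintic equations (see also \cite{Sei}). We use one skew-symmetric matrix and one change of variables. Pfaffians also occur among the equations of \cite{FH2}.
\item[(d)] Lemma~\ref{triv} and the proof of Theorem~\ref{thm1}(i) are condensed versions of arguments in \cite{FH}, and Theorem~\ref{thm1}(iv) goes back to \cite{H18}. We include them to make the proof complete.
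\end{enumerate}
\end{remark}

In \S\ref{s2} we prove the estimate for the entry locus and deduce the singularity criterion for every $m$. Theorem~\ref{thm1} is proved in \S\ref{s3}, and Theorems~\ref{thm2} and~\ref{thm3} in \S\ref{s4}. In \S\ref{s5} we comment on the scope of the argument.

\section{Some properties of subsecant varieties}\label{s2}

From now on $d\ge3$, $k\ge3$ and $1\le m<n$.

\subsection{Projection to the subsecant variety}

Write $\PP^n=\PP V$ and $\PP^m=\PP W$, and choose a complement $U$, so that $V=W\oplus U$. Consider
\[
\Phi:V^k\to S^dV,\qquad \Phi(\ell_1,\dots,\ell_k)=\ell_1^d+\dots+\ell_k^d .
\]
Let $X_k(V)$ and $X_k(W)$ be the closures of $\Phi(V^k)$ and $\Phi(W^k)$. These images are constructible, so their Zariski and Euclidean closures agree. The two varieties are the affine cones over $\sigma_k$ and $\sigma_k(v_d(\PP^m))$, and we test smoothness on the cones. For every $\ell\in V^k$ we have
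\begin{equation}\label{terr}
\im d\Phi_\ell=\sum_i\ell_i^{d-1}V\subset T_{\Phi(\ell)}X_k(V),
\end{equation}
where $T$ denotes the Zariski tangent space. For general $\ell$, the rank of $d\Phi_\ell$ is $\dim X_k(V)$ (Terracini's lemma). The same holds with $W$ in place of $V$.

For $F\in S^dV=\bigoplus_j S^{d-j}W\otimes S^jU$, let $F_j$ be the component of degree $j$ in $U$. If $F=\sum_i(w_i+u_i)^d$ with $w_i\in W$ and $u_i\in U$, then
\begin{equation}\label{comp}
F_0=\sum_iw_i^d,\qquad F_1=d\sum_iw_i^{d-1}u_i .
\end{equation}

The cone over $\Sigma$ is the irreducible set $\GL(V)\cdot X_k(W)$, and the singular locus of $X_k(V)$ is closed and $\GL(V)$-invariant. So it is enough to study $X_k(V)$ at points of $X_k(W)$. Smoothness at a general such point gives (S), and singularity there gives $\Sigma\subset\Sing(\sigma_k)$.

\begin{lemma}\label{triv}
We have $\Sigma\subset\sigma_{k-1}$ if and only if $k>g$.
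\end{lemma}

\begin{proof}
By \eqref{comp}, the projection $F\mapsto F_0$ maps $X_{k-1}(V)$ into $X_{k-1}(W)$. Hence $X_{k-1}(V)\cap S^dW=X_{k-1}(W)$, and $\Sigma\subset\sigma_{k-1}$ is equivalent to $X_k(W)=X_{k-1}(W)$. This equality says that $X_{k-1}(W)$ is stable under adding $d$-th powers, that is, $X_{k-1}(W)=S^dW$.
\end{proof}

\subsection{A numerical inequality}

Put $\epsilon=1$ if $d=3$, and $\epsilon=0$ if $d\ge4$.

\begin{lemma}\label{room}
If $k\le g$ and $(k,d,m)\ne(3,4,1),(4,3,2)$, then $k+2m-\epsilon\le b_{d-1}$.
\end{lemma}

\begin{proof}
Since $b_d=\frac{m+d}{d}\,b_{d-1}$, we have
\[
\Delta:=b_{d-1}-\nu=m\cdot\frac{d-1}{d}\prod_{j=2}^{d-1}\frac{m+j}{j}.
\]
As $b_{d-1}-\mu=\lfloor\Delta\rfloor$, the inequality holds for all $k\le g$ once $\Delta\ge2m-\epsilon+(g-\mu)$.

The quotient $\Delta/m$ increases with $d$ and with $m$. It equals $2$ at $(d,m)=(5,1)$ and $5/2$ at $(4,2)$. So $\Delta\ge2m$ for $d\ge5$, and $\Delta\ge2m+1$ for $d=4$ and $m\ge2$, as required. For $d=3$ we have $\Delta=2m-1+\frac13(m-1)(m-3)$. The last term is non-negative for $m\ne2$ and equals $1$ for $m=4$, again as required.

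There remain $(d,m)=(4,1),(3,2)$. Here $g=3,4$ and $b_{d-1}-2m+\epsilon=2,3$ respectively, so only $k=g$ fails.
\end{proof}

\subsection{The span of the entry locus}

In this subsection we assume $k\le g$. Fix a general $\ell=(\ell_1,\dots,\ell_k)\in W^k$, and put $f=\Phi(\ell)$ and
\[
D=\{w\in W^k\mid\Phi(w)=f\},\qquad
E=\langle\, w_i^{d-1}\mid w\in D,\ 1\le i\le k\,\rangle\subset S^{d-1}W .
\]
The points $[w_i]$ that occur here form the \emph{entry locus} of $f$. We also set
\[
\delta_r=r(m+1)-\dim X_r(W),\qquad \gamma=\delta_k-\delta_{k-1}.
\]
Since the $e$-th powers span $S^eW$, we have the following.
\begin{enumerate}
\item[$(*)$] Given a subspace of $S^eW$ of codimension at least $s$, any $s$ general $e$-th powers are linearly independent modulo that subspace.
\end{enumerate}

\begin{lemma}\label{diff}
For each $i$ there is a subspace $L_i\subset W$ of dimension $\gamma+1$ such that $\ell_i\in L_i$ and $\ell_i^{d-2}L_i\subset E$.
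\end{lemma}

\begin{proof}
The map $\Phi|_{W^k}$ has constant rank near $\ell$. So $D$ is a manifold near $\ell$, with tangent space
\[
K=\Bigl\{w\in W^k\Bigm|\sum_j\ell_j^{d-1}w_j=0\Bigr\},\qquad \dim K=\delta_k .
\]
Let $K_i\subset W$ be the image of $K$ under the $i$-th projection. The kernel of $K\to K_i$ is the analogous space for the other $k-1$ general linear forms, so $\dim K_i=\gamma$. The map $w\mapsto w_i^{d-1}$ sends $D$ into the vector space $E$. Differentiating it at $\ell$ gives $\ell_i^{d-2}K_i\subset E$.

Since $k\le g$, the subspace $\sum_{j\ne i}\ell_j^{d-1}W$ of $S^dW$ is proper. By $(*)$ it does not contain $\ell_i^d$, so $\ell_i\notin K_i$. Take $L_i=K_i\oplus\CC\ell_i$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $k\le g$ and that $\sigma_k(v_d(\PP^m))$ is not generically identifiable. If $(k,d,m)\ne(3,4,1),(4,3,2)$, then
\[
\dim E>k+\delta_k .
\]
In the two excluded cases, $\dim E=k+\delta_k$ and $\delta_k>0$.
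\end{proposition}

\begin{proof}
In the excluded cases $\delta_{k-1}=0$ and $\delta_k=m$, so $L_i=W$. Then $E$ contains $\sum_i\ell_i^{d-2}W$. This is all of $S^{d-1}W$, whose dimension is $k+m$.

In the other cases Lemma~\ref{room} applies. Moreover $m\ge1+\epsilon$, because $g=2<k$ when $(d,m)=(3,1)$.

\smallskip
\emph{Case $\delta_k=0$.} The trisecant lemma says that if $Y$ is an irreducible non-degenerate projective variety of codimension at least $k$, then the span of $k$ general points of $Y$ contains no other point of $Y$ \cite[Proposition~1.4.3]{Rus}. By Lemma~\ref{room}, $Y=v_{d-1}(\PP^m)$ has codimension $b_{d-1}-1-m\ge k$.

Suppose that $\dim E\le k$. Then $E=\langle\ell_1^{d-1},\dots,\ell_k^{d-1}\rangle$, so for every $w\in D$, each $w_j$ is a multiple of some $\ell_i$. The $\ell_i^d$ are linearly independent, so the equality $\sum w_j^d=\sum\ell_i^d$ forces the $w_j^d$ to be the $\ell_i^d$ in some order. Thus the general form $f$ has only one decomposition, contrary to the assumption.

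\smallskip
\emph{Case $\delta_k>0$.} By unique factorization, $\ell_1^{d-2}W\cap\ell_2^{d-2}W$ is zero for $d\ge4$, and is $\CC\ell_1\ell_2$ for $d=3$. Hence $\ell_1^{d-2}W+\ell_2^{d-2}W$ has dimension $2m+2-\epsilon$. By Lemma~\ref{room} and $(*)$, the powers $\ell_3^{d-1},\dots,\ell_k^{d-1}$ are independent modulo this sum. Lemma~\ref{diff} now gives
\[
\dim E\ \ge\ \dim(\ell_1^{d-2}L_1+\ell_2^{d-2}L_2)+k-2\ \ge\ k+2\gamma-\epsilon',
\]
where $\epsilon'=1$ if $d=3$ and $\ell_2\in L_1$, and $\epsilon'=0$ otherwise. Since $\delta_k=\gamma+\delta_{k-1}$, it remains to see that $\gamma>\delta_{k-1}+\epsilon'$.

If $\delta_{k-1}=0$, then $\gamma\ge1$, and only the case $\gamma=1$, $d=3$ needs attention. There $m\ge2$, so $\ell_1,\ell_2,\ell_3$ are independent and do not all lie in the two-dimensional space $L_1$. After exchanging the indices $2$ and $3$ if necessary, we have $\epsilon'=0$.

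If $\delta_{k-1}>0$, then $X_{k-1}(W)\ne S^dW$ is one of the four hypersurfaces in (AH). Hence $X_k(W)=S^dW$ and $\gamma=m$. For $(d,m)=(3,4),(4,2),(4,3),(4,4)$ we have $\delta_{k-1}+\epsilon=2,1,2,1$ respectively, which is less than $m$.
\end{proof}

\subsection{Estimate for the tangent space}

\begin{corollary}\label{sing}
Suppose that $k\le g$, that $\sigma_k(v_d(\PP^m))$ is not generically identifiable, and that $(k,d,m,n)\ne(3,4,1,2),(4,3,2,3)$. Then \textup{(N)} holds.
\end{corollary}

\begin{proof}
Apply \eqref{terr} at every point of $D$. It shows that $T_fX_k(V)$ contains $\sum_i\ell_i^{d-1}W\subset S^dW$ and $E\otimes U\subset S^{d-1}W\otimes U$. Therefore
\[
\dim T_fX_k(V)\ \ge\ \dim X_k(W)+(n-m)\dim E\ =\ k(n+1)+(n-m)(\dim E-k)-\delta_k .
\]
By Proposition~\ref{key} this exceeds $k(n+1)$; for the two triples excluded there, we use $n-m\ge2$. Since $\dim X_k(V)\le k(n+1)$, the general point $f$ of $X_k(W)$ is singular on $X_k(V)$. Finally, $\Sigma\not\subset\sigma_{k-1}$ by Lemma~\ref{triv}.
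\end{proof}

\section{Case of $m=1$}\label{s3}

\subsection{Flattenings and tangent spaces}

The assertions about \emph{every} point rest on the following standard fact (cf.\ \cite[\S2.5]{LO}).

\begin{lemma}\label{flat}
Let $M_F$ be a matrix depending linearly on $F\in S^dV$, with $\rank M_{v^d}\le r$ for all $v\in V$. Let $f\in X_k(V)$ satisfy $\rank M_f=kr$, and let $G\in T_fX_k(V)$. If $p^TM_f=0$ and $M_fq=0$, then $p^TM_Gq=0$.
\end{lemma}

\begin{proof}
The minors of size $kr+1$ vanish on $X_k(V)$. Choose bases in which $M_f=\left(\begin{smallmatrix}I_{kr}&0\\0&0\end{smallmatrix}\right)$. For $i,j>kr$, take the minor formed by the first $kr$ rows and columns together with row $i$ and column $j$. Its derivative at $f$ in the direction $G$ is $(M_G)_{ij}$, which must therefore vanish.
\end{proof}

Let $S^\bullet V^*$ act on $S^\bullet V$ by differentiation, where $V^*=W^*\oplus U^*$. Put $a=\lfloor d/2\rfloor$. The middle \emph{catalecticant} of $F$ is the bilinear form $C_F(p,q)=(pq)\cdot F$ on $S^aV^*\times S^{d-a}V^*$. It has rank at most one when $F$ is a $d$-th power. Sylvester's theorem says that, for $\dim W=2$ and $r\le a$, a form $f\in S^dW$ lies in $X_r(W)$ if and only if $\rank C_f\le r$ \cite[Theorem~1.45]{IK}.

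\subsection{Proof of Theorem~\ref{thm1}}

By \eqref{dict}, part (ii) follows from Corollary~\ref{sing} and part (iii) from Lemma~\ref{triv}.

For (i) and (iv), let $f\in X_k(W)\setminus X_{k-1}(W)$ and $G\in T_fX_k(V)$. In both parts $k-1\le a$, so $\rank C_f=k$. By Lemma~\ref{flat},
\begin{equation}\label{kill}
(pq)\cdot G=0\quad\text{whenever $p\in S^aV^*$ and $q\in S^{d-a}V^*$ annihilate $f$.}
\end{equation}
The ideal $(U^*)$ annihilates $f$. Taking both $p$ and $q$ in it gives $G=G_0+G_1$. For $(k,d,n)=(3,4,2)$ this already shows that $\dim T_fX_3(V)\le5+4=9$, which equals $\dim X_3(V)$ by (AH). This proves (iv).

Now let $2k\le d+1$. The map $S^kW^*\to S^{d-k}W$, $P\mapsto P\cdot f$, has rank at most $k$ because $f\in X_k(W)$. So some non-zero $P\in S^kW^*$ annihilates $f$. Note that a non-zero operator in $S^sW^*$ maps $S^eW$ onto $S^{e-s}W$ for $e\ge s$, being dual to a multiplication map. Its kernel thus has dimension $s$.

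Since $d-a\ge k$, we may take $p\in(U^*)$ and $q\in(P)$ in \eqref{kill}. This gives $P\cdot G_1=0$, which confines $G_1$ to a space of dimension $k(n-1)$. If $d\ge2k$, we may also take $p,q\in(P)$. This gives $P^2\cdot G_0=0$, which confines $G_0$ to a space of dimension $2k$. If $d=2k-1$, then $S^dW$ itself has dimension $2k$. Hence $\dim T_fX_k(V)\le k(n+1)$.

On the other hand, for general $\ell\in W^k$ we have
\[
\im d\Phi_\ell=\Bigl(\sum_i\ell_i^{d-1}W\Bigr)\oplus\bigl(\langle\ell_1^{d-1},\dots,\ell_k^{d-1}\rangle\otimes U\bigr),
\]
of dimension $2k+k(n-1)$. So $\dim X_k(V)=k(n+1)$, and (i) follows.\qed

\section{Proof of main results}\label{s4}

\subsection{Generic smoothness}

By \eqref{dict}, the next proposition proves part (i) of Theorems~\ref{thm2} and~\ref{thm3}.

\begin{proposition}\label{smooth}
If $\sigma_k(v_d(\PP^m))$ is generically identifiable, then $X_k(V)$ is smooth at a general point of $X_k(W)$.
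\end{proposition}

\begin{proof}
Let $\ell\in W^k$ be general and $f=\Phi(\ell)$. The map $\Phi:W^k\to X_k(W)$ is generically finite, so it is a local isomorphism of complex manifolds at $\ell$. Also $k\le\nu\le b_{d-1}$, so the $\ell_i^{d-1}$ are linearly independent. We can therefore choose a Euclidean open neighborhood $B$ of $f$ in the smooth locus of $X_k(W)$, and holomorphic maps $\lambda_1,\dots,\lambda_k:B\to W$, such that
\begin{enumerate}
\item[(a)] for each $h\in B$, the only decomposition of $h$ into $k$ powers of elements of $W$ is $h=\sum_i\lambda_i(h)^d$;
\item[(b)] one fixed $k\times k$ minor of the coefficient matrix of $\lambda_1(h)^{d-1},\dots,\lambda_k(h)^{d-1}$ vanishes nowhere on $B$.
\end{enumerate}
The set $\Omega=\{F\in S^dV\mid F_0\in B\}$ is the product of $B$ and a vector space. Define
\[
\Psi:B\times U^k\to\Omega,\qquad \Psi(h,u)=\sum_i(\lambda_i(h)+u_i)^d .
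\]
If $F=\Psi(h,u)$, then \eqref{comp} gives $h=F_0$ and $F_1=d\sum_i\lambda_i(F_0)^{d-1}u_i$. The latter is a linear system for $u_1,\dots,u_k$. The $k$ equations selected by the minor in (b) can be solved by Cramer's rule for every $F\in\Omega$. This defines a holomorphic map $\rho:\Omega\to B\times U^k$ with $\rho\circ\Psi=\mathrm{id}$. Hence $\Psi$ is an embedding, and its image $\{F\in\Omega\mid\Psi(\rho(F))=F\}$ is a closed submanifold of $\Omega$.

We claim that this image is $X_k(V)\cap\Omega$. That set is an open neighborhood of $f$ in $X_k(V)$, because $F\mapsto F_0$ maps $X_k(V)$ to $X_k(W)$. In particular, the sums $F=\sum_i(w_i+u_i)^d$ lying in $\Omega$ are dense in it. For such a sum we have $F_0=\sum_iw_i^d\in B$. By (a), after reordering the forms $w_i+u_i$ and multiplying them by $d$-th roots of unity, we have $w_i=\lambda_i(F_0)$. So $F$ lies in the image of $\Psi$. That image is closed in $\Omega$ and contained in $X_k(V)$, so the claim follows. Thus $X_k(V)$ is smooth at $f$.
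\end{proof}

\subsection{Singularity}

\begin{proof}[Proof of parts \textup{(ii)} and \textup{(iii)} of Theorems~\ref{thm2} and~\ref{thm3}]
In these parts $m\ge2$ and $(k,d,m,n)\ne(4,3,2,3)$. By \eqref{dict}, Corollary~\ref{sing} gives (N) in range (ii), and Lemma~\ref{triv} gives (T) in range (iii).
\end{proof}

\subsection{The exceptional case of cubic surfaces}

\begin{proof}[Proof of part \textup{(iv)} of Theorem~\ref{thm2}]
Let $W=\langle x_0,x_1,x_2\rangle$ and $U=\langle u\rangle$. For $F\in S^3V$, let $H_i$ be the $4\times4$ Hessian matrix of the quadric $\partial F/\partial x_i$, and put
\[
M_F=\begin{pmatrix}0&H_2&-H_1\\-H_2&0&H_0\\H_1&-H_0&0\end{pmatrix}.
\]
For $F=v^3$, this is the Kronecker product of a skew-symmetric $3\times3$ matrix and a matrix of rank at most one. So $\rank M_{v^3}\le2$.

Let $f\in S^3W\setminus X_3(W)$. The three rows and the three columns of $M_f$ indexed by $u$ are zero, and the others form a skew-symmetric $9\times9$ matrix. Up to a non-zero constant, the Aronhold invariant of $f$ is a principal Pfaffian of size $8$ of this matrix, and this invariant is the equation of the hypersurface $X_3(W)$ (see \cite{Ott} and \cite[Example~1.2.1]{LO}). Hence $\rank M_f=8$.

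Let $G\in T_fX_4(V)$. Lemma~\ref{flat}, applied to the rows and columns indexed by $u$, gives $\partial^3G/\partial x_i\partial u^2=0$ for $i=0,1,2$. So every tangent vector satisfies $G_2=0$, and we may write $G=G_0+G_1+cu^3$. The substitution $\tau:u\mapsto u+x_0$ preserves $X_4(V)$ and fixes $f$, so $\tau G$ is again a tangent vector. Then $0=(\tau G)_2=3cx_0u^2$, whence $c=0$. Therefore $\dim T_fX_4(V)\le10+6=16$, which equals $\dim X_4(V)$ by (AH).
\end{proof}

\section{Concluding remark}\label{s5}

The hypothesis $m<k-1$ was not used. For $d\ge3$, $1\le m<n$ and $3\le k\le g$, the proof shows that $\sigma_k(v_d(\PP^n))$ is smooth at a general point of $\sigma_k(v_d(\PP^m))$ if and only if the latter is generically identifiable or $(k,d,m,n)=(3,4,1,2),(4,3,2,3)$. The two exceptions have a common origin: they are the only failures of the inequality in Lemma~\ref{room}, taken with $n=m+1$.

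For $k=4$, Theorems~\ref{thm1}--\ref{thm3} give the application to subsecant loci in \cite[Theorem~5(ii), (iii)]{FH}. Part (i) of that theorem concerns forms outside all subsecant loci. It is independent of the trichotomy and is not reproved here.

\end{document}
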